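\documentclass[aps,pra,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\omm}{\omega_{\rm max}}
\newcommand{\cD}{{\cal D}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eqr}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Black-hole radiation in Bose-Einstein condensates: the spectrum up to the maximal frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Bogoliubov-de~Gennes equation the phonon spectrum emitted by a smooth sonic horizon, at frequencies comparable to the cutoff $\omm$. The density, the flow velocity and the speed of sound all vary, and no mode is neglected. For every analytic profile with one horizon and exponential tails, the flux on a fixed fraction of the band is a grey body spectrum whose exponent is a contour integral. The relative error is $O(\kappa/\omm)$, where $\kappa$ is the surface gravity. This holds even where the flux is exponentially small, and uniformly as the flow becomes near-critical. For a four-parameter family of $\tanh$ flows we cover the entire band $0<\om<\omm$, with the exponent and the cutoff factor in closed form. As $\kappa/\omm\to0$ the spectrum does not become a truncated Planck law: in symmetric near-critical flows its temperature runs from $\kappa/2\pi$ to $0.835\,\kappa/2\pi$ across the band.
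\end{abstract}

\maketitle

\section{Introduction}

A fluid that accelerates through the speed of sound traps long sound waves as a black hole traps light. It should therefore radiate phonons at the temperature $T_H=\kappa/2\pi$, where $\kappa$ is the gradient of $c+v$ at the sonic point~\cite{Unruh}. In a Bose-Einstein condensate this prediction can be tested against a microscopic description, the Bogoliubov-de~Gennes (BdG) equation. Macher and Parentani~\cite{MP} did so numerically, for flows in which both the velocity $v$ and the sound speed $c$ vary. Emission stops at a frequency $\omm$. When backscattering is weak and $\omm/\kappa\gtrsim2$, they found a Planck spectrum at $T_H$, truncated close to $\omm$. They also observed that the deviations are governed by $\kappa/\omm$, rather than by the ratio of $\kappa$ to the healing frequency.

Most analytical work concerns low frequencies. Near horizon connection formulas~\cite{Corley,CPF} assume $\om\ll\omm$, and their recent extension~\cite{DLS} gives the first corrections in that regime. The BdG equation has been studied by complex WKB methods near the horizon~\cite{LKO}, and for general flows in the limit $\om\to0$~\cite{CW}. The entire band is accessible for step-like and related configurations~\cite{RPC,Larre}, and in solvable models based on other wave equations~\cite{Philbin,TBC}. For smooth flows, the work closest to ours is that of Leonhardt and Robertson~\cite{LR,Rob}. They expressed a frequency dependent temperature as a phase integral, evaluated it for a $\tanh$ profile, and compared it with numerical spectra. The idea that such an integral governs the whole band is theirs. To our knowledge it has not been proved for the BdG equation, and neither the prefactor nor the behavior at $\omm$ has been determined for a smooth flow of nonuniform density.

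Our first aim is to prove a formula of this type with a \emph{relative} error. This is what is needed at $\om\sim\omm$, where the flux is smaller than any power of $\kappa/\omm$. We give a criterion for its validity, and verify it on a fixed fraction of the band for all analytic profiles, including those of Ref.~\cite{MP}. The estimates are uniform in the strength of the flow, which establishes $\kappa/\omm$ as the control parameter.

Our second aim is to reach the end of the band. For $\tanh$ flows of width $L$ we obtain
\be
\bar n_\om=\Gamma_\om\,
\frac{1-e^{-\pi L(k_P-k_2)}}{e^{\pi L(k_H+k_v^+-k_P-k_v^-)}-1}
\left[1+O\!\left(\frac{\kappa}{\omm}\right)\right]
\label{main}
\ee
uniformly on $0<\om<\omm$. The $k$'s are asymptotic roots of the dispersion relation, and $\Gamma_\om$ is the grey body factor. Our third aim is to control this factor. For monotonic flows we show that $1-\Gamma_\om=O(\kappa^2/\om^2)$, so that \eqr{main} is completely explicit for $\om\gg\kappa$.

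In Sec.~\ref{settings} we write the mode equation and specify the flows. Section~\ref{theory} contains the contour formula, Sec.~\ref{mono} the bounds for monotonic flows, and Sec.~\ref{tanh} the proof of \eqr{main} with its precise conditions. Three technical steps are in appendices. We set $\hbar=m=k_B=1$.

\section{The settings\label{settings}}

\subsection{Mode equation and conserved current}

The condensate is stationary, one dimensional, and flows to the left. We write
\be
U=-v>0,\qquad W=c^2-v^2 .
\ee
Its density is proportional to $1/U$. The relative fluctuations of frequency $\om$ obey~\cite{MP}
\be
(\om+iv\partial_x-T_\rho-c^2)\phi=c^2\varphi,\qquad
(-\om-iv\partial_x-T_\rho-c^2)\varphi=c^2\phi,
\ee
with $T_\rho=-\frac12v\partial_xv^{-1}\partial_x$. Introduce $ds=dx/U$, the convective derivative $\cD=-i\om-\partial_s$, and the fields $\chi=\phi+\varphi$ and $\theta=(\phi-\varphi)/2i$. Then
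\be
\cD\chi=-(\theta_s/U^2)_s,\qquad
\cD\theta=-c^2\chi+\tfrac14(\chi_s/U^2)_s .
\label{hydro}
\ee
If $\zeta$ is defined by $i\om\zeta=\chi-\theta_s/U^2$, the first equation reads $\zeta_s=-\chi$. Hence $Y=(-i\zeta,\,i\theta,\,\chi,\,-i\chi_s/4U^2)^T$ satisfies $-i\partial_xY=MY$, where
\be
M=\frac1U\begin{pmatrix}0&0&1&0\\ \om U^2&0&U^2&0\\ 0&0&0&4U^2\\ \om U^2&\om&-W&0\end{pmatrix}.
\qquad\text{We also set}\qquad
J=\begin{pmatrix}0&\om&0&0\\ \om&0&0&0\\ 0&0&0&1\\ 0&0&1&0\end{pmatrix}.
\label{MJ}
\ee
The product $JM$ is symmetric. It follows that $Y^\dagger J\tilde Y$ is constant for any two solutions, on the real axis and on any horizontal line of the complex $x$ plane where $M$ is real.

The eigenvalues of $M$ are the roots of
\be
P(k)=\tfrac14k^4+Wk^2-2U\om k-\om^2=c^2k^2+\tfrac14k^4-\Om^2,
\label{P}
\ee
where $\Om=\om+Uk$ is the comoving frequency. The eigenvectors are
\be
e=\Big(\frac1{Uk},\,\frac{\Om}{k^2},\,1,\,\frac k{4U}\Big)^T,\qquad
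e^TJe=\frac{P'(k)}{Uk^2}.
\label{evec}
\ee
For real $k$, this wave has $|\phi|^2-|\varphi|^2=2\Om/k^2$ and group velocity $P'/2\Om$. So $Y^\dagger JY$ is the current of the Bogoliubov norm.

\subsection{Background profiles}

We take $U$ and $W/\eps$ to be functions of $x/L$, where $\eps$ measures how far the flow departs from the sonic value. We assume the following.

(i) On the real axis, $U$ and $c$ are bounded below by positive constants, and $W$ has a single zero $x_h$, with $W'(x_h)=2U(x_h)\kappa>0$.

(ii) $U$ and $W$ are holomorphic, with $U\neq0$, in a simply connected domain symmetric about the real axis. It contains a strip around that axis and a sector around its far negative part. In these regions the functions tend exponentially to limits $U_\pm$ and $W_\pm$ as $\re x\to\pm\infty$, with $W_-<0<W_+$.

The profiles of Ref.~\cite{MP} are, in units where $c(0)=1$,
\be
c=1+(1-q)D\,F(x/L),\qquad U=1-qD\,F(x/L),\qquad
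F(\xi)={\rm sign}(\xi)\tanh^{1/n}(|\xi|^n),
\label{MPprof}
\ee
with $L=D/\kappa$ and $0\le q\le1$. They satisfy (i) and (ii) for every positive integer $n$, with $\eps=D<1$.

\subsection{The small parameter}

Measure $x$ in units of $L$, $W$ in units of $\eps$, $k$ in units of $\eps^{1/2}$, and $\om$ in units of $\eps^{3/2}$. After a constant rescaling of the components of $Y$, the mode equation becomes
\be
-ih\,\partial_xY=MY,\qquad h=\frac1{L\sqrt\eps}.
\label{sys}
\ee
The only other change is that $M_{21}$, and hence the term $\om^2$ of $P$, is multiplied by $\eps$. Formulas containing $h$ are written in these units, and formulas containing $L$ or $\kappa$ in the original ones. In particular $k/h$ stands for $kL$.

The rescaled problem is regular at $\eps=0$, where the rescaled $\omm$ stays finite and positive. We may therefore let the rescaled profile and $\eps$ depend continuously on parameters in a compact set that includes $\eps=0$, with (i) and (ii) holding uniformly. An example is $0\le q\le1$, $0\le D\le D_1<1$ in \eqr{MPprof}. On such a set $h$ and $\kappa/\omm$ bound each other up to constants. All $O$ symbols, and the positive constants $b$ and $C$, are uniform on this set and in $\om$, for $h$ small enough.

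\section{Theoretical analysis\label{theory}}

\subsection{Asymptotic solutions}

For $0<\om<\omm$ the supersonic side carries four real roots~\cite{MP},
\be
k_2<k_P<k_v^-\le0<k_1 ,
\ee
with $k_v^-=0$ only in the limit $\eps=0$. The waves $k_1$ and $k_2$ are incoming, with positive and negative norm. The partner $k_P$ and the left mover $k_v^-$ are outgoing. By \eqr{evec}, the current is positive for $k_1$ and $k_P$, and negative for $k_2$ and $k_v^-$. We normalize all propagating waves to unit current.

At $\omm$ the roots $k_2$ and $k_P$ merge at $-k_m$. The equations $P=P'=0$ give
\be
k_m^2=\tfrac12\Big(U_-^2-4c_-^2+U_-\sqrt{U_-^2+8c_-^2}\Big)\ge|W_-|,\qquad
2U_-\omm=k_m\,(2|W_-|-k_m^2).
\label{km}
\ee
Below $\omm$ one has $|k_2|>k_m$.

When $U$ is real and $W>0$, $P$ is convex and $P(0)\le0$. It then has two real roots and a nonreal conjugate pair. At $+\infty$ the real roots are the outgoing Hawking root $k_H>0$ and the incoming left mover $k_v^+$.

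We shall need the sum $\sigma$ of two of the roots, with asymptotic values
\be
\sigma_+=k_H+k_v^+>0,\qquad \sigma_-=k_P+k_v^-<0 .
\ee
The first sign follows from $P(-k_H)=4U_+\om k_H>0$. Writing $4P=(k^2+\sigma k+p_1)(k^2-\sigma k+p_2)$ and eliminating $p_1$ and $p_2$ gives
\be
\sigma^2\left[(\sigma^2+4W)^2+16\om^2\right]=64U^2\om^2 .
\label{resolvent}
\ee

\subsection{The decaying mode fixes the temperature}

Up to a factor, there is one solution $Y_d$ that decays at $+\infty$. As in Refs.~\cite{Corley,CPF,CW}, it is the convenient one to follow across the horizon. Let $d_1,d_2,d_P,d_v$ be its amplitudes at $-\infty$. Its current vanishes, so
\be
|d_1|^2+|d_P|^2=|d_2|^2+|d_v|^2 .
\label{J0}
\ee

Every bounded solution $Y$ satisfies $Y_d^\dagger JY=0$, as one sees at $+\infty$. Apply this to the out mode of the Hawking phonon. On the left it contains only the waves $k_1$ and $k_2$, with amplitudes of moduli $|\alpha_\om|$ and $|\beta_\om|$. Hence $|d_1\alpha_\om|=|d_2\beta_\om|$. Current conservation gives $|\alpha_\om|^2-|\beta_\om|^2=1-|A_\om|^2$, where $A_\om$ is the amplitude for reflection of $k_v^+$ into $k_H$. The occupation number in the in vacuum is therefore exactly
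\be
\bar n_\om=|\beta_\om|^2=\frac{\Gamma_\om}{e^{\om/T_\om}-1},\qquad
\Gamma_\om=1-|A_\om|^2,\qquad
e^{\om/T_\om}\equiv\left|\frac{d_2}{d_1}\right|^2 .
\label{exact}
\ee

The scattering modes used here exist whenever $|d_2|>|d_1|$. Indeed, a bounded solution without outgoing waves has incoming amplitudes obeying $|a_2d_2|=|a_1d_1|$ and $|a_2|^2=|a_1|^2+|a_v|^2$, so it vanishes. Since bounded solutions form a three dimensional space, the outgoing amplitudes can be prescribed freely. By current conservation, so can the incoming ones.

\subsection{The contour formula\label{contour}}

We compute $d_1$ and $d_2$ along complex paths on which the wanted wave dominates all others. This is the method of dissipative paths, see Ref.~\cite{Joye} for multilevel systems. Because of \eqr{exact}, only the two extreme roots need to be followed, and no approximation is made on the mixing of the other two.

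Consider a contour $\gamma$, given by $x(\tau)$ with $\dot x$ bounded and piecewise Lipschitz. It lies in the domain of (ii), comes from infinity with a limiting direction in the upper half of the left sector, and ends along the real half-line $x\ge x_0$. Let $K_1(x)$ and $K_2(x)$ be the continuations of $k_1$ and $k_2$ along it. We call $\gamma$ \emph{admissible} if, for some $\nu>0$,
\be
\im(K_1\dot x)+\nu\le\im(k\dot x)\le\im(K_2\dot x)-\nu
\label{adm}
\ee
everywhere on $\gamma$, for each of the two other roots $k$. This is a condition on the roots of a quartic, and it does not involve $h$. It persists under small changes of $\om$ and of the profile. On the final half-line it forces $K_2$ to be the decaying root and $K_1=K_2^*$.

Appendix~\ref{appWKB} shows that, on an admissible contour,
\be
Y_d=\exp\Big(\frac ih\int_{x_0}^xK_2\,dx\Big)\,\big[e_2(x)+O(h)\big],
\label{wkb}
\ee
where the eigenvector is normalized by $e_2^TJe_2=1$. On the conjugate contour the same solution has the same form, with the root $K_1^*$ in place of $K_2$. The appendix also shows that the limits at the left ends give $d_2$ and $d_1$:
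\begin{align}
|d_2|^2&=N_2\,[1+O(h)],& N_2&=\exp\Big(\frac2h\,\im\!\int_\gamma^{x_0}(K_2-k_2)\,dx\Big),\nonumber\\
|d_1|^2&=N_1\,[1+O(h)],& N_1&=\exp\Big(-\frac2h\,\im\!\int_\gamma^{x_0}(K_1-k_1)\,dx\Big).
\label{N12}
\end{align}
The four roots sum to zero, so the two middle ones have the sum $\sigma=-K_1-K_2$. Thus $N_2/N_1=e^S$, with
\be
S(\om)=-\frac2h\,\im\!\int_\gamma(\sigma-\sigma_-)\,dx ,
\label{S}
\ee
and $\om/T_\om=S+O(h)$.

The error improves near $\om=0$. The two factors $1+O(h)$ in \eqr{N12} are squared moduli of functions that are holomorphic in $\om$, and equal to $1+O(h)$, on a disk independent of $h$. By Cauchy's estimate they differ from their values at $\om=0$ by $O(h\om)$. At $\om=0$ the middle roots vanish and their eigenvectors carry no current. Hence $S=0$ and $|d_1|=|d_2|$ there, so the two factors coincide. The error is thus $O(h\om)$.

Since admissibility is an open condition, finitely many contours cover a compact set of parameters. We have shown the following. \emph{If an admissible contour exists for each member of a compact set of profiles and of frequencies $0\le\om<\omm$, then on that set}
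\be
\frac{\om}{T_\om}=S(\om)+O\!\left(\frac{\kappa\,\om}{\omm^2}\right).
\label{res1}
\ee

\subsection{Arbitrary analytic profiles\label{general}}

We now construct an admissible contour at $\om=0$, where the roots are $0$, $0$ and $K_1=-K_2=2\sqrt{-W}$. We only need $\im(K_1\dot x)\le-\nu$. Choose $r$ such that $W'>0$ on $|\xi-x_h|\le r$, and set $x=\xi+i\alpha f(\xi)$ with $\alpha>0$ small.

For $\xi\le x_h-r$, let $f$ solve
\be
-f'=1+\left|W'/2W\right|f,\qquad f(x_h-r)=1 .
\label{f}
\ee
Then $\im(K_1\dot x)=\alpha(K_1f)'+O(\alpha^2)\le-\alpha K_1+O(\alpha^2)$, where $K_1$ on the right is evaluated at $\xi$. The remainder is uniform, because $f$ grows linearly while the derivatives of $W$ decay exponentially.

For $|\xi-x_h|\le r$, take $f=1$. There $\im W>0$, and so $\im K_1<0$. Beyond $x_h+r$, let $f$ decrease linearly to zero and then stay zero. There $K_1\dot x=-2i\sqrt W+O(\alpha)$.

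This contour is admissible for small $\alpha$. It remains so for $0\le\om\le\delta\,\omm$, with some $\delta>0$ independent of $h$. After reducing $\delta$, \eqr{resolvent} gives $\sigma$ on the contour as a uniformly convergent odd series in $\om$, whose coefficients are polynomials in $U$ and $1/W$. The only zero of $W$ between $\gamma$ and its conjugate is $x_h$. Integrating term by term yields the convergent series
\be
S=\frac{2\pi\om}{\kappa}
-2\pi\om^3\,\mathop{\rm Res}_{x=x_h}\left(\frac{2U^3}{W^4}+\frac U{W^3}\right)+\dots
\label{series}
\ee
In particular $S\ge b\,\om/\kappa$ for small $\delta$. An error $\Delta S$ in the exponent changes \eqr{exact} by the relative amount $O(|\Delta S|(1+1/S))$. Therefore, \emph{for every profile satisfying (i) and (ii), and for $0<\om\le\delta\,\omm$,}
\be
T_\om=\frac{\om}{S}\left[1+O\!\left(\frac{\kappa^2}{\omm^2}\right)\right],\qquad
\bar n_\om=\frac{\Gamma_\om}{e^S-1}\left[1+O\!\left(\frac{\kappa(\kappa+\om)}{\omm^2}\right)\right].
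\label{res2}
\ee

For the profiles (\ref{MPprof}), $\delta$ and the constants are independent of $q$ and of $D\le D_1$. At thermal frequencies $T_\om/T_H-1$ is thus $O(\kappa^2/\omm^2)$, however small $\omm$ is compared with the healing frequency. This is the role of $\omm/\kappa$ observed in Ref.~\cite{MP}.

\section{Monotonic flows and the grey body factor\label{mono}}

We call a flow monotonic if $U'\le0\le c'$, as in \eqr{MPprof}. Such a flow lowers the comoving energy of the phonons, and a standard energy estimate turns this into bounds valid for all $h$. In this section we use the original units.

For later use, add a force ${\cal F}$ to the right side of the second equation in (\ref{hydro}), and define
\be
Q=-\frac{|\theta_s|^2+\frac14|\chi_s|^2}{U^2}-c^2|\chi|^2+2\,\re(\chi^*{\cal F})
-\frac{\re\big(2\theta_s^*\cD\theta+\frac12\chi_s^*\cD\chi\big)}{U^2}.
\ee
On Hermitian bilinears $\cD$ acts as $-\partial_s$. Applying it to the first three terms and using \eqr{hydro} gives
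\be
Q_s=-(U^{-2})_s\big(|\theta_s|^2+\tfrac14|\chi_s|^2\big)-(c^2)_s|\chi|^2-2\,\re(\chi^*\cD{\cal F}).
\label{Qs}
\ee
For a free plane wave, \eqr{evec} gives $Q=\Om\,Y^\dagger JY$. Cross terms between different waves vanish, since $Q$ is constant in a homogeneous flow.

When ${\cal F}=0$ and the flow is monotonic, $Q(+\infty)\le Q(-\infty)$. For $Y_d$ the left side vanishes. Eliminating $d_P$ by \eqr{J0}, we get
\be
(k_v^--k_P)|d_v|^2\le(k_P-k_2)|d_2|^2+(k_1-k_P)|d_1|^2 .
\label{dv}
\ee

Next take the in mode $k_v^+$, with outgoing amplitudes $A_\om$, $B_\om$ and $\alpha^v_\om$ on $k_H$, $k_P$ and $k_v^-$. It obeys
\be
\Om_H|A_\om|^2-\Om_v^+\le\Om_P|B_\om|^2-\Om_v^-|\alpha^v_\om|^2,\qquad
|\alpha^v_\om|^2=1-|A_\om|^2+|B_\om|^2 .
\ee
Since $\Om_P<0<\Om_v^-$,
\be
1-\Gamma_\om\le\frac{\Om_v^+-\Om_v^-}{\Om_H-\Om_v^-}<1 .
\label{grey1}
\ee
The ratio $\Om_v/\om$ is a smooth function of $(U,c^2,\om)$, and $U$ and $c^2$ change by $O(\eps)$ across a monotonic flow. The numerator is therefore $O(\eps\om)$. The denominator is at least $U_+k_H\ge b\,\om/\eps$. Hence $1-\Gamma_\om\le C\eps^2$.

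The reflection also decreases with frequency. Suppose that $(c^2)'>0$ and that, for some $N$,
\be
G\equiv\sum_{j=1}^5L^j\big(|\partial_x^jU|+|\partial_x^jc^2|\big)\le C\,(1+|x/L|)^N\,L\,(c^2)' .
\label{G}
\ee
This holds for \eqr{MPprof}, uniformly for $q\le q_1<1$. Appendix~\ref{appgrey} deduces from \eqr{Qs} that $|A_\om|\le C\eps/\om L$ when $\om L\ge1$. Since $\eps/L$ is of order $\kappa$, \emph{monotonic flows obeying \eqr{G} satisfy, on the whole band,}
\be
0\le1-\Gamma_\om\le\frac{C\eps^2}{1+\om^2L^2}=O\!\left(\frac{\kappa^2}{\om^2}\right).
\label{grey2}
\ee

\section{Spectral properties up to the maximal frequency\label{tanh}}

\subsection{The flows}

Let $z=\tanh(x/L)$, and let $v$ and $c^2-v^2$ be linear in $z$:
\be
U=\frac{1+z}2\,U_++\frac{1-z}2\,U_-,\qquad
W=\frac{1+z}2\,W_++\frac{1-z}2\,W_-,\qquad U_-\ge U_+ .
\label{lin}
\ee
Besides the width, there are four parameters, $v_\pm$ and $c_\pm$. We first assume
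\be
(U_--U_+)^2\le c_+^2-c_-^2,\qquad
\frac{W_+}{|W_-|}>\frac{U_+}{U_-}-\frac14 .
\label{cond}
\ee
The first inequality says that the flow is monotonic. The second excludes flows that are much closer to the sonic value upstream than downstream.

For the asymptotic values of \eqr{MPprof}, the first inequality reads $q^2D\le1-q$. The second always holds for them, because
\be
\frac{W_+}{|W_-|}=\frac{1-(q-\frac12)D}{1+(q-\frac12)D}\ge\frac{1-qD}{1+qD}=\frac{U_+}{U_-}.
\ee
At $q=1/2$, the case of weak backscattering singled out in Ref.~\cite{MP}, \eqr{lin} is exactly the profile (\ref{MPprof}) with $n=1$.

At uniform density, $U_+=U_-$, the mode equation is of the generalized hypergeometric type met in Ref.~\cite{TBC}. When the density varies, the zero of $U$ adds a singular point, and we know of no solution in special functions. Instead we use the fact that $M$ is real on three horizontal lines: in rescaled units, $\im x=0$ and $\im x=\pm\pi/2$. We work in the union of the strip $|\im x|<\pi/2$ and the half-plane $\re x<0$. There $z$ is finite and $U\ne0$, since $U$ can only vanish at real $z>1$.

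\subsection{The contour and the exponent\label{expo}}

Put $x=i\pi/2+y$, so that $z=\coth y$. As $y\to0$, two roots of $P$ stay bounded. The other two are
\be
K_{1,2}=\pm\sqrt{-2(W_+-W_-)/y}+O(1).
\ee
We build a path $\gamma_*$ from the point $x_*=i\pi/2-r$ to the positive real axis, on which \eqr{adm} holds for all $0\le\om\le\omm$.

It first follows the arc $y=-re^{i\vartheta}$, $0\le\vartheta\le3\pi/4$, which passes below the pole. The leading part of $K_1\dot x$ has argument $(\vartheta-\pi)/2$ there. The path then continues along its tangent, of direction $e^{i\pi/4}$, up to $y=\sqrt2\,r$. On this segment the argument lies between $-\pi/4$ and $-\pi/8$. On both pieces, at unit speed,
\be
\im(K_1\dot x)\le-|K_1|\sin(\pi/8)+O(1),\qquad K_2=-K_1+O(1).
\ee
So \eqr{adm} holds if $r$ is small. We fix such an $r$, independently of $h$.

Next the path runs along the line $\im x=\pi/2$. There $z>1$, so $U$ is real and $W>0$. Two roots are real and $K_1=K_2^*$ has a negative imaginary part, which gives \eqr{adm}. Far to the right, the path descends to the real axis with a small slope. Finally we lower it slightly to avoid the zero of $U$. Both modifications preserve \eqr{adm}, with a smaller $\nu$.

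Define $N_1$, $N_2$ and $S=\ln(N_2/N_1)$ by the integrals (\ref{N12}) and (\ref{S}) along $\gamma_*$. To evaluate $S$, deform $\gamma_*$ into the lower half of the circle $|y|=r$, the line $\im x=\pi/2$, and a descent at $\re x\to+\infty$. The line does not contribute, because $\sigma$ is real on it. Hence
\be
S=\frac\pi h\,(\sigma_+-\sigma_-)+\frac ih\oint_{|y|=r}\sigma\,dx ,
\label{Sloop}
\ee
with the circle taken counterclockwise. For the flows (\ref{lin}), $\sigma$ is bounded and holomorphic for $0<|y|\le r$, so the integral vanishes:
\be
S=\pi L\,(k_H+k_v^+-k_P-k_v^-).
\label{Sclosed}
\ee

At small $\om$ this is the same function as in Sec.~\ref{general}. To see it, apply the residue theorem in $z$ to each coefficient of the series for $\sigma$, with $dx=dz/(1-z^2)$. The pole at the horizon gives \eqr{series}, while the poles at $z=\pm1$ and the circle give \eqr{Sloop}. The range $\om\le\delta\,\omm$ is therefore covered by \eqr{res2}.

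For the remaining range $\delta\,\omm\le\om<\omm$ we need two inequalities:
\be
\frac bh\le S\le\frac{\pi(k_1-k_v^-)-b}{h}.
\label{Sbounds}
\ee
The first follows from $\sigma_+>0>\sigma_-$. For the second, note that $hS/\pi-(k_1-k_v^-)=\sigma_++k_2+k_v^-\le\sigma_+-k_m$. If $\sigma_+\ge k_m$, then Eqs.~(\ref{resolvent}) and (\ref{km}) give
\be
k_m(|W_-|+4W_+)\le\sigma_+(\sigma_+^2+4W_+)\le8U_+\omm\le4\,\frac{U_+}{U_-}\,k_m|W_-| ,
\ee
which contradicts \eqr{cond}. So $\sigma_+<k_m$ up to and including $\omm$, and compactness provides $b$.

\subsection{Three conserved currents\label{three}}

For $\re x<0$, $M$ is a holomorphic function of $e^{2x}$. The four asymptotic waves thus continue to Frobenius solutions $e^{ik_jx/h}[e_j+O(e^{2x})]$. On the half-lines $\im x=\pm\pi/2$ their currents are multiplied by $E_j^{\pm1}$, where
\be
E_j=e^{-\pi k_j/h},\qquad E_2>E_P>E_v>E_1 .
\ee
The current of $Y_d$ is conserved along each half-line, whatever turning points lie on it.

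We can also evaluate these two currents at $x_*$ and at its conjugate, because \eqr{wkb} only requires \eqr{adm} to the right of the point considered. At $x_*$ the roots $K_2$ and $K_1$ are real, and $P'(K_2)<0<P'(K_1)$. The two currents are therefore $-N_2E_2[1+O(h)]$ and $(N_1/E_1)[1+O(h)]$. We equate them with their values at $-\infty$, and eliminate $d_P$ using the third current, \eqr{J0}. With
\be
\Theta=1-\frac{E_P}{E_2}=1-e^{-\pi(k_P-k_2)/h},
\ee
the result is
\begin{align}
\Theta|d_2|^2-\frac{E_P-E_v}{E_2}|d_v|^2+\frac{E_P-E_1}{E_2}|d_1|^2&=N_2\,[1+O(h)],
\label{up}\\
\Big(1-\frac{E_1}{E_P}\Big)|d_1|^2-\Big(\frac{E_1}{E_v}-\frac{E_1}{E_P}\Big)|d_v|^2+\frac{E_1}{E_P}\,\Theta|d_2|^2&=N_1\,[1+O(h)].
\label{down}
\end{align}
The errors are uniform up to $\omm$, since the merging of $k_2$ and $k_P$ takes place away from $\gamma_*$.

It remains to remove $d_v$. In the present range $k_v^--k_P\ge b$, so \eqr{dv} gives $|d_v|^2\le C[(k_P-k_2)|d_2|^2+|d_1|^2]$. The inequalities $te^{-t}\le1-e^{-t}$ and $\min(t,1)\le2(1-e^{-t})$, with $t=\pi(k_P-k_2)/h$, imply
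\be
(k_P-k_2)\,E_P/E_2\le h\Theta/\pi,\qquad k_P-k_2\le C\Theta .
\ee
Since $E_1/E_v$ is exponentially small, Eqs.~(\ref{up}) and (\ref{down}) become
\begin{align}
\Theta|d_2|^2\,[1+O(h)]+O(|d_1|^2)&=N_2\,[1+O(h)],\label{up2}\\
|d_1|^2\,[1+O(h)]+O\big(\Theta|d_2|^2E_1/E_v\big)&=N_1\,[1+O(h)].\label{down2}
\end{align}
The first line gives $\Theta|d_2|^2\le C(N_2+|d_1|^2)$. By the upper bound in \eqr{Sbounds}, $N_2E_1/E_v\le N_1e^{-b/h}$. The second line then yields $|d_1|^2=N_1[1+O(h)]$. By the lower bound in \eqr{Sbounds}, this is negligible in the first line. Hence
\be
e^{\om/T_\om}=\frac{e^S}{\Theta}\,[1+O(h)].
\label{edge}
\ee

\subsection{The spectrum}

For $\om\ge\delta\,\omm$ we insert \eqr{edge} in \eqr{exact} and use $e^{-S}\le e^{-b/h}$. For $\om\le\delta\,\omm$ we use \eqr{res2}, noting that $1-\Theta$ is exponentially small there. This proves our main result. \emph{For the flows (\ref{lin}) obeying \eqr{cond}, uniformly on $0<\om<\omm$,}
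\be
\bar n_\om=\Gamma_\om\,\frac{1-e^{-\pi L(k_P-k_2)}}{e^{S}-1}
\left[1+O\!\left(\frac{\kappa}{\omm}\right)\right],
\label{res3}
\ee
\emph{with $S$ given by \eqr{Sclosed}.} If the first inequality in \eqr{cond} holds with a margin of order $\eps$, then \eqr{G} holds, and $\Gamma_\om$ can be replaced by $1+O(\kappa^2/\om^2)$.

The result extends in two directions. First, \eqr{res3} holds for $\om\le(1-\delta')\omm$, with any fixed $\delta'>0$, if \eqr{cond} is replaced by $|c_+-c_-|\le U_--U_+$. This is shown in Appendix~\ref{appnon}. For the asymptotic values of \eqr{MPprof} the new condition is $q\ge1/2$, while \eqr{cond} includes all $q\le1/2$. Together, the two cases give a closed form for the flow (\ref{lin}) at every $D<1$ and $0\le q\le1$.

Second, linearity in $z$ was used only to establish Eqs.~(\ref{adm}) and (\ref{Sbounds}), and to drop the integral in \eqr{Sloop}. The two inequalities survive small changes of $U(z)$ and of the rescaled $W(z)$ on the bounded set of $z$ that we used. Now the profile (\ref{MPprof}) with $n=1$ is monotonic, and has
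\be
U=1-qDz,\qquad W/D=2z+(1-2q)Dz^2 .
\ee
It is linear on the compact set $(1-2q)D=0$. \emph{There is thus a $\mu>0$ such that \eqr{res3} holds on the whole band for this profile whenever $|1-2q|D\le\mu$, with $S$ given by \eqr{Sloop}.} The same argument applies to flows with a constant atomic coupling, $U=1-Dz$ and $c^2=1/U$, when $D$ is small enough.

\subsection{Running of the temperature and cutoff}

Reference~\cite{MP} describes the spectrum by $T^{\rm eff}_\om=\om/\ln(1+1/\bar n_\om)$. Let $\kappa/\omm\to0$ at fixed $\varpi=\om/\omm$, with $0<\varpi<1$. For monotonic flows $\Gamma_\om$ is bounded below by \eqr{grey1}, so \eqr{res3} gives
\be
\frac{T^{\rm eff}_\om}{T_H}\to\frac{2\pi\om}{\kappa S}.
\ee
The right side does not depend on $L$.

For the $n=1$ profile it takes a simple form as $D\to0$. The rescaled roots are then $k_v^\pm=0$ and those of $k^3/4\pm2k=2\om$. This gives $k_H=2k_m\sinh(\frac13{\rm arsinh}\,\varpi)$ and $k_P=-2k_m\sin(\frac13\arcsin\varpi)$, with $\omm=2k_m/3$. For every $q$,
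\be
\frac{T^{\rm eff}_\om}{T_H}\to
\frac{2\varpi/3}{\sinh(\frac13{\rm arsinh}\,\varpi)+\sin(\frac13\arcsin\varpi)}
=1-\frac{16}{243}\,\varpi^4+\dots
\label{universal}
\ee
There is no $\varpi^2$ term, so the temperature is very flat in the lower part of the band. It nevertheless tends to $0.835\,T_H$ as $\varpi\to1$, and making the horizon smoother does not remove this decrease.

In this limit the exponent reduces to $\pi L(k_H-k_P)$, the phase integral of Refs.~\cite{LR,Rob} for a single branch. At finite $D$, the left movers contribute the further term $\pi L(k_v^+-k_v^-)$ in \eqr{Sclosed}. It grows in proportion to $L$ at fixed $\om$, so it cannot be omitted even though $\Gamma_\om\to1$.

The cutoff is described by the numerator of \eqr{res3}. Near the edge, $k_P-k_2$ is of order $k_m\sqrt{1-\varpi}$. The numerator therefore differs appreciably from one only when $1-\varpi\lesssim(\kappa/\omm)^2$, and it vanishes there as $\sqrt{\omm-\om}$.

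\section{Conclusions}

We have obtained the black hole spectrum of the BdG equation, with a controlled relative error, at frequencies of the order of $\omm$ and for flows of nonuniform density.

Firstly, every analytic flow obeying (i) and (ii) satisfies \eqr{res2} on a fixed fraction of the band. The formula extends to any frequency at which a contour obeying \eqr{adm} can be drawn. The error is governed by $\kappa/\omm$, uniformly down to near-critical flows.

Secondly, for $\tanh$ flows the whole spectrum is given by \eqr{main}. It replaces the truncated Planck law of Ref.~\cite{MP} by a running temperature and an explicit cutoff factor. For monotonic flows obeying \eqr{G}, the grey body factor tends to one as in \eqr{grey2}.

These results are asymptotic in $\kappa/\omm$. We have not computed $\delta$, $\mu$ or the error constants, so we do not recover the numerical threshold $\omm/\kappa\simeq2$. For the $n=2$ profile used in the simulations of Ref.~\cite{MP}, we have verified \eqr{adm} only on a fraction of the band. Finally, for $\om\lesssim\kappa$ the grey body factor has been bounded but not evaluated; its zero frequency limit is given in Ref.~\cite{CW}.

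\appendix

\section{The dominant solution along a contour\label{appWKB}}

Let $K(\tau)$ be a root such that $\im[(K-k)\dot x]\ge\nu$ for the three other roots $k$. This covers $K_2$ on $\gamma$ and $K_1^*$ on the conjugate contour. The root $K$ is simple, and it is bounded away from zero because the roots sum to zero. By \eqr{evec} we can normalize its eigenvector by $e^TJe=1$. Then $e$ is bounded, $\dot e$ is bounded and decays exponentially at the ends, and
\be
e^TJ(M-K)=0,\qquad e^TJ\dot e=0 .
\ee
The second identity is the reason why no geometric factor appears in \eqr{wkb}.

Set $B=i\dot x(M-K)+\nu\,e\,e^TJ$, whose eigenvalues all have real parts at least $\nu$. Consider the system
\be
\dot a=\dot e^TJw,\qquad \dot w=h^{-1}Bw-a\dot e-\dot a\,e .
\label{aw}
\ee
It implies $h\,\partial_\tau(e^TJw)=\nu\,e^TJw$, so $e^TJw=0$ for a bounded solution. For such a solution, $\exp(\frac ih\int Kdx)(ae+w)$ solves \eqr{sys}.

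Let $V(\tau,\tau')$ be the propagator of $h\dot w=Bw$. We claim that
\be
\|V(\tau,\tau')\|\le Ce^{-\nu(\tau'-\tau)/2h},\qquad\tau\le\tau' .
\label{V}
\ee
This is the usual frozen coefficient estimate~\cite{Coppel}. The matrices $B$ lie in a compact set, so $\|e^{-tB}\|\le Ce^{-3\nu t/4}$ for $t\ge0$. Fix $t_0$ such that this is less than $\frac12e^{-\nu t_0/2}$ at $t=t_0$. On an interval of length $ht_0$ without corners, $V$ differs from the frozen propagator by $O(h)$. Its norm is thus at most $e^{-\nu t_0/2}$. Multiplying these bounds gives \eqr{V}, the finitely many corners affecting only $C$.

We now solve \eqr{aw} in the form
\be
a(\tau)=1-\int_\tau^\infty\dot e^TJw\,d\tau',\qquad
w(\tau)=\int_\tau^\infty V(\tau,\tau')\big[a\dot e+(\dot e^TJw)\,e\big]d\tau' .
\label{volt}
\ee
In the supremum norm, the resulting map on $w$ has a source term and a Lipschitz constant that are both $O(h)$. Hence $w=O(h)$ and $a=1+O(h)$. Moreover $w\to0$ at the infinite ends, where $a$ has limits.

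The solution decays at $+\infty$, so it is $Y_d$. On $x\ge x_0$, \eqr{volt} is the same for the two contours, so both give $Y_d$ with the same normalization. If the contour is admissible at $\om=0$, the construction also applies to small complex $\om$. The iteration converges uniformly, so $a(-\infty)$ is holomorphic in $\om$.

It remains to identify the limit along $\gamma$ with the amplitude $d_2$ defined on the real axis. Fix $h$ and a real $\om<\omm$, and put $Z=e^{-ik_2x/h}Y_d$. Along a vertical segment $x=\xi+i\eta$ from the real axis to $\gamma$,
\be
h\,\partial_\eta Z=-(M_--k_2)Z+O(e^{-b|\xi|})Z .
\ee
The limiting matrix $M_-$ is diagonalizable, and $k_2$ is the smallest of its real eigenvalues. The unperturbed evolution is therefore bounded and leaves the $k_2$ component unchanged. The segment has length $O(|\xi|)$, so this component changes by $o(1)$ as $\xi\to-\infty$. Thus $|d_2|^2=N_2|a(-\infty)|^2$. In the lower half-plane the same argument applies to the largest root $k_1$. This proves \eqr{N12}.

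\section{Reflection at high frequency\label{appgrey}}

We use the original units and assume $\ell=1/\om L\le1$. We construct an approximate left mover which solves the first equation in (\ref{hydro}) exactly. For any function $\psi$, put
\be
\zeta=\frac{\psi_s}{(U^2)_s-i\om U^2},\qquad\theta=\psi-U^2\zeta,\qquad\chi=-\zeta_s .
\ee
Then $\theta_s=U^2(\chi-i\om\zeta)$, which implies that equation. The second equation holds with the force ${\cal F}=\cD\theta+c^2\chi-\frac14(\chi_s/U^2)_s$.

Take $\psi=a(x/L)\,e^{i\om\int p\,ds}$. The denominator of $\zeta$ has modulus at least $\om U^2$, so ${\cal F}$ can be expanded in $\ell$ with uniform remainders. At order zero, ${\cal F}=-i\om R(p)\psi$, where
\be
R(p)=(1+p)^2-\frac{c^2p^2}{U^2}-\frac{\om^2p^4}{4U^4}.
\ee
We choose the root $p\in(-1,0)$, which is the left mover. At this root $R'(p)\ge b$.

The term of order $\ell$ is linear in $a'$ and $a$. The coefficient of $a'$ is proportional to $R'(p)$, and that of $a$ is linear in the first derivatives of $U$ and $c^2$. Setting this term to zero gives $a'/a=O(G)$, with $G$ as in \eqr{G}. Hence $a$ varies by a bounded factor and has limits at both ends. We normalize it so that the wave at $+\infty$ is the incoming wave $k_v^+$ of unit current. By \eqr{evec}, $|a|^2\le C/\om$.

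Every remaining term contains at least two powers of $\ell$ and a derivative of the background. Derivatives of order at most five occur in $\cD{\cal F}$, so
\be
|\cD{\cal F}|\le C\om^{3/2}\ell^2G .
\ee

Subtract this approximate solution from the exact in mode. The difference is purely outgoing and is driven by $-{\cal F}$. It has $Q(+\infty)=\Om_H|A_\om|^2$ and $Q(-\infty)\le0$. Integrating \eqr{Qs} and completing the square in $\chi$, we find
\be
\Om_H|A_\om|^2\le\int\frac{|\cD{\cal F}|^2}{(c^2)_s}\,ds
\le C\om^3\ell^4L^2\!\int(1+|x/L|)^{2N}(c^2)'\,dx\le\frac{C\eps}{\om L^2}.
\ee
The last step uses $(c^2)'\le W'$ and the exponential decay of $W'$. Since $\Om_H\ge b\,\om/\eps$, we obtain $|A_\om|\le C\eps/\om L$.

\section{Flows driven mainly by the velocity\label{appnon}}

Consider \eqr{lin} with $|c_+-c_-|\le U_--U_+$, and let $0<\om<\omm$. We complete $\gamma_*$, whose construction did not use \eqr{cond}, into an admissible contour.

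We first show that $P$ has four simple real roots for every $z<-1$. In the original units,
\be
c^2=\Big(\frac{1+z}2c_++\frac{1-z}2c_-\Big)^2+\frac{(U_--U_+)^2-(c_+-c_-)^2}{4}\,(z^2-1)
\ee
is nonnegative there. Hence $P(-\om/U)>0$, while $P(0)<0$.

Next, $\omm=k_m^3/(4\sqrt{c_-^2+k_m^2/4})\le k_m^2/2$, so $k_2^4/4>\om^2$. It follows from \eqr{P} that $P(k_2)>0$ at $z=1$. But $P(k_2)$ is linear in $z$ and vanishes at $z=-1$, so it is negative for $z<-1$.

Since $k_2<-\om/U_-\le-\om/U$, the polynomial changes sign four times. In the limit $\eps=0$ the same conclusion follows from $P(k_2)<0$, $P(0)=0$ and $P'(0)<0$.

The roots are thus real and distinct on the half-line $x=\xi+i\pi/2$, $\xi\le-r$. The logarithmic derivatives of their differences are bounded by $Ce^{2\xi}$. As in \eqr{f}, take
\be
x=\xi+i\pi/2+i\alpha f(\xi),\qquad -f'=1+Ce^{2\xi}f,\qquad f(-r)=0 .
\ee
Each positive difference $\Delta k$ of two roots then satisfies $\im(\Delta k\,\dot x)\le-\alpha\,\Delta k+O(\alpha^2)$, which is \eqr{adm} for small $\alpha$.

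This piece does not contribute to $S$, because it can be deformed onto the half-line, where $\sigma$ is real. Equation~(\ref{res1}) therefore holds with $S$ given by \eqr{Sclosed}, for $\delta\,\omm\le\om\le(1-\delta')\omm$. In this range $1-\Theta$ is exponentially small. Together with \eqr{res2}, this gives \eqr{res3}.

\end{document}
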